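\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\V{{\mathbb V}}
\def\e{{\rm e}}
\def\gv{{\mathfrak v}}
\def\gz{{\mathfrak z}}

\begin{document}
\title[]{A short proof of observability\\
for the Schr\"odinger equation\\
on nilmanifolds of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fermanian Kammerer and Letrouit on the observability, and the minimal time of control, of the subelliptic Schr\"odinger equation with analytic potential on a compact quotient of a group of Heisenberg type. Fourier series in time and along the center replace the operator-valued semi-classical calculus, and one explicit Gaussian beam replaces the non-commutative wave packets. The proof also covers a range of frequencies for which the original argument is incomplete.
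\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Schr\"odinger equation associated with the sub-Laplacian of a compact {\it nilmanifold} $M$ of {\it Heisenberg type}. Such a manifold carries an action of a torus, and we study observability by expanding the solutions in Fourier series for this action. We first recall the setting and the theorem of~\cite{FL}, whose statements we number as in the arXiv version.

\subsection{The nilmanifold and the equation}
Let $G$ be a connected, simply connected Lie group with Lie algebra $\gv\oplus\gz$, where $\gz=[\gv,\gv]\neq\{0\}$ is the center. The spaces $\gv$ and $\gz$ are Euclidean, of dimensions $2d$ and $p$, and are identified with their duals. We assume that $G$ is of H-type: the maps $J_\lambda:\gv\to\gv$ defined by $J_\lambda X\cdot Y=\lambda\cdot[X,Y]$ satisfy $J_\lambda^2=-|\lambda|^2{\rm Id}$ for all $\lambda\in\gz$.

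Let $\Gamma$ be a discrete cocompact subgroup and $M=\Gamma\backslash G$, with its invariant measure. We write $x\e^X$ for $x\,{\rm Exp}(X)$ and view $X$ as the vector field on $M$ with flow $x\mapsto x\e^{sX}$. Given an orthonormal basis $(V_j)$ of $\gv$, we set $\Delta_M=\sum_jV_j^2$ and $H=-\frac12\Delta_M$. The equation is
\begin{equation}\label{e:S}
i\partial_t\psi+\tfrac12\Delta_M\psi+\V\psi=0,
\end{equation}
where $\V:M\to\R$ is analytic. The norm of $L^2(M)$, denoted by $\|\cdot\|$, is conserved.

\subsection{Observability and geometric conditions}
Equation~\eqref{e:S} is {\it observable} on $U\subset M$ in time $T>0$ if there is $C>0$ such that all solutions with data in $L^2(M)$ satisfy
\begin{equation}\label{e:obs}
\|\psi(0)\|^2\leq C\int_0^T\|\psi(t)\|_{L^2(U)}^2\,dt .
\end{equation}
By duality~\cite{Lio}, this is equivalent to exact controllability in $L^2(M)$ in time $T$, with controls in $L^2((0,T)\times U)$. Two conditions on $U$ are involved.

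\medskip
\noindent{\bf (H-GCC)} in time $T$: for all $x\in M$ and all unit $\zeta\in\gz$, there is $s\in(0,T)$ with $x\e^{sd\zeta/2}\in U$.

\smallskip
\noindent{\bf (A)}: for all $x\in M$ and all unit $\omega\in\gv$, there is $s\in\R$ with $x\e^{s\omega}\in U$.
\medskip

\noindent The infimum of the times for which (H-GCC) holds is denoted by $T_{\rm GCC}(U)\in[0,+\infty]$. In (A) we write the exponential on the right: this is the flow that is defined on $\Gamma\backslash G$, and the one computed in \cite[Example~1.3]{FL}.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1.4]{FL}}]\label{t:main}
Let $\V$ be analytic and let $U\subset M$ be open.
\begin{enumerate}
\item If $U$ satisfies {\bf (A)} and $T>T_{\rm GCC}(U)$, then \eqref{e:S} is observable and controllable on $U$ in time~$T$.
\item If $T\leq T_{\rm GCC}(\overline U)$, then \eqref{e:S} is neither observable nor controllable on $U$ in time $T$.
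\end{enumerate}
\end{theorem}

The minimal time comes from waves which travel along the center at the speeds $n+d/2$, $n\in\N$, a phenomenon that goes back to~\cite{BGX}. The closest related result is that of Burq and Sun~\cite{BS} for the Grushin operator observed from horizontal strips.

The only earlier argument for Theorem~\ref{t:main} that we know is the one in~\cite{FL}. It develops on $M$ a pseudodifferential calculus based on the representations of $G$, and relies on the operator-valued semi-classical measures and the propagation theorem of~\cite{FF}. It then needs a dyadic decomposition, a compactness-uniqueness argument and a theory of non-commutative wave packets. We use none of these. Moreover, one of the invariance properties on which it rests fails for high Landau levels (see Remark~\ref{r:gap}). Section~\ref{s:IV} supplies an argument for these levels.

\subsection{Strategy of the proof}
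If \eqref{e:obs} fails, the pigeonhole principle gives solutions $\psi_k$, and for each of them one frequency $(E_k,\lambda_k)$, dual to time and to the center, near which $\psi_k$ has size one and is almost invisible from $U$. We look only at the Fourier coefficients at bounded distance from this frequency. There are four regimes. Two are excluded by (A) and classical theorems, stated where they are used: unique continuation of Holmgren and Bony, and propagation of ordinary scalar semi-classical measures. In the other two, we Taylor expand the explicit eigenvalues of $H$. We obtain either a transport equation, or a non-degenerate quadratic symbol which forces analyticity along the center. Both are incompatible with (H-GCC). The second part of the theorem is a direct computation.

Several ideas are borrowed. Reducing an inequality to uniqueness for limits of translates is Beurling's method~\cite{Beu}. The division into regimes is close to that of~\cite{BS}; see also~\cite{CHT,AR}. The role of the Hessian near resonant tori is known from~\cite{AM,AFM}. Obtaining unique continuation by propagating analyticity from the observation region is in the spirit of~\cite{LL}, and our induction with cut-offs is the usual one of analytic regularity theory. The beam is a Gaussian beam~\cite{Ral} built on the ground state of the harmonic oscillator, the state also used in~\cite{BS,FL}.

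\section{Fourier series on the nilmanifold}

\subsection{Central frequencies and Landau levels}
The set $\Lambda=\{z\in\gz:\e^z\in\Gamma\}$ is a lattice of $\gz$ \cite[Chapter~5]{CG}, so the torus $\T=\gz/\Lambda$ acts on $M$. Let $\nabla_z$ be the gradient along this action, and $\Lambda^*=\{\lambda\in\gz:\lambda\cdot\Lambda\subset2\pi\Z\}$. Then
$$L^2(M)=\bigoplus_{\lambda\in\Lambda^*}L^2_\lambda,\qquad L^2_\lambda=\{g:\ g(x\e^z)=\e^{i\lambda\cdot z}g(x)\}.$$
The orthogonal projectors $\pi_\lambda$ on these spaces commute with the $V_j$. On $L^2_\lambda$, the operator $H$ differs by a constant from the elliptic operator $H-\frac12\Delta_z$, so it has an orthonormal basis of smooth eigenfunctions. The next lemma is classical.

\begin{lemma}\label{l:landau}
For $\lambda\neq0$, the spectrum of $H$ on $L^2_\lambda$ is contained in $|\lambda|(\N+d/2)$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(P_j,Q_j)_{1\le j\leq d}$ of $\gv$ with $J_\lambda P_j=|\lambda|Q_j$. On $L^2_\lambda$ we have $[P_j,Q_j]=i|\lambda|$, and the other brackets vanish. So $B_j=(P_j-iQ_j)/\sqrt2$ satisfies $H=\sum_jB_j^*B_j+d|\lambda|/2$ and $HB_j=B_j(H-|\lambda|)$. Thus every eigenvalue $E$ is at least $d|\lambda|/2$, and if it is larger, then $E-|\lambda|$ is also an eigenvalue.
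\end{proof}

\subsection{Selection of a frequency}
Let $\Xi=\frac{2\pi}T\Z\times\Lambda^*$. For $F\in L^2((0,T)\times M)$ and $\xi=(\tau,\mu)\in\Xi$, set
$$\widehat F(\xi)=\frac1T\int_0^T\e^{i\tau t}\pi_\mu F(t)\,dt\in L^2_\mu,\qquad\text{so that}\qquad \sum_\xi\|\widehat F(\xi)\|^2=\frac1T\int_0^T\|F(t)\|^2dt .$$
If $f\in\mathcal D:=C_c^\infty((0,T)\times M)$, the functions $\widehat f(\xi)$ are smooth and $\|\widehat f(\xi)\|_{L^\infty}$ decreases rapidly in $\xi$. We regard $C_c^\infty(0,T)$ as a subspace of $\mathcal D$ and fix a non-zero $\chi_0\in C_c^\infty(0,T)$. We set $\langle\xi\rangle=1+|\xi|$ and $m=p+1$.

\begin{lemma}\label{l:select}
If \eqref{e:obs} fails, there are solutions $\psi_k$, frequencies $\xi_k=(E_k,\lambda_k)\in\Xi$ and numbers $\delta_k\to0$ such that, for all $k$ and all $\xi\in\Xi$,
$$\|\widehat{\chi_0\psi_k}(\xi_k)\|=1,\qquad\|\widehat{\psi_k}(\xi_k+\xi)\|\leq C\langle\xi\rangle^m,\qquad\|\widehat{{\bf 1}_U\psi_k}(\xi_k+\xi)\|\leq C\delta_k\langle\xi\rangle^m .$$
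\end{lemma}

\begin{proof}
Take solutions with $\|\psi_k(0)\|=1$ and $\|\psi_k\|_{L^2((0,T)\times U)}\leq\delta_k=1/k$. Set
$$S_k(\eta)=\sum_\xi\langle\xi\rangle^{-2m}\Big(\|\widehat{\psi_k}(\eta+\xi)\|^2+\delta_k^{-2}\|\widehat{{\bf 1}_U\psi_k}(\eta+\xi)\|^2\Big).$$
By Parseval's formula, $\sum_\eta S_k(\eta)$ is bounded, while $\sum_\eta\|\widehat{\chi_0\psi_k}(\eta)\|^2$ is a positive constant. Hence there is $\xi_k$ with $0<S_k(\xi_k)\leq C^2\|\widehat{\chi_0\psi_k}(\xi_k)\|^2$, where $C$ is independent of $k$. Divide $\psi_k$ by $\|\widehat{\chi_0\psi_k}(\xi_k)\|$.
\end{proof}

For $f\in\mathcal D$ and $\xi=(\tau,\mu)\in\Xi$, we define two elements of $L^2_{\lambda_k+\mu}$ and a number:
$$u_k(f,\xi)=\widehat{f\psi_k}(\xi_k+\xi),\qquad w_k(f,\xi)=\big(f{\bf 1}_{M\setminus U}\psi_k\big)^{\wedge}(\xi_k+\xi),\qquad[f]_\xi=\limsup_{k\to\infty}\|u_k(f,\xi)\| .$$
They obey three rules. For $f,g\in\mathcal D$ and $\chi\in C_c^\infty(0,T)$,
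\begin{gather}
\|u_k(f,\xi)\|\leq C_f\langle\xi\rangle^m,\qquad\|u_k(f,\xi)-w_k(f,\xi)\|\leq C_f\delta_k\langle\xi\rangle^m,\label{e:temp}\\
u_k(gf,\xi)=\sum_\eta\widehat g(\eta)\,u_k(f,\xi-\eta),\label{e:prod}\\
(E_k+\tau-H)\,u_k(\chi,\xi)=u_k(\chi^\sharp,\xi),\qquad\text{where }\ \chi^\sharp=i\chi'-\chi\V .\label{e:eq}
\end{gather}
The first two follow from Lemma~\ref{l:select} and the convolution formula for the coefficients of a product. The third is the equation $(i\partial_t-H)(\chi\psi_k)=\chi^\sharp\psi_k$. By \eqref{e:temp}, any series in which $u_k$ or $w_k$ is multiplied by a rapidly decreasing factor converges uniformly in $k$. We pass to the limit in such series term by term.

\section{Proof of the sufficiency}

Assume (A) and $T>T_{\rm GCC}(U)$, and suppose that \eqref{e:obs} fails. With the notation above, $[\chi_0]_0=1$ along every subsequence. We shall contradict this.

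By \eqref{e:eq}, $E_k$ is at bounded distance from the spectrum of $H$ on $L^2_{\lambda_k}$. So $E_k$ is bounded below, and when $\lambda_k\neq0$ we have $E_k=N_k|\lambda_k|+b_k$ with $N_k\in\N+d/2$ and $b_k$ bounded. After extraction, one of the following holds:
\begin{itemize}
\item[(I)] $\xi_k$ is constant;
\item[(II)] $E_k/\langle\lambda_k\rangle^2\to+\infty$;
\item[(III)] $|\lambda_k|\to\infty$ and $N_k=N$ is constant;
\item[(IV)] $|\lambda_k|\to\infty$, $N_k\to\infty$ and $N_k/|\lambda_k|\to r\in[0,\infty)$.
\end{itemize}
In (III) and (IV) we also assume that $b_k\to b$ and $\lambda_k/|\lambda_k|\to\zeta$.

By compactness of $M$ and of the unit spheres, some open set $U'\Subset U$ still satisfies (A) and (H-GCC) in time $T$. Fix $\eps>0$ such that $U'\e^z\subset U$ for $|z|<\eps$. Fix $\theta\in C_c^\infty(\{|z|<\eps\})$ with integral $1$, and let $\Theta(\mu)=\int_\gz\theta(z)\e^{i\mu\cdot z}dz$. The following lemma expresses invisibility from $U$ in terms of Fourier coefficients.

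\begin{lemma}\label{l:poinc}
Let $\chi\in C_c^\infty(0,T)$, let $(\tau,\nu)\in\Xi$ and let $q$ be a polynomial on $\gz$.
\begin{enumerate}
\item The function $g_k=\sum_\mu\Theta(\mu-\nu)q(\mu)\,w_k(\chi,\tau,\mu)$ vanishes on $U'$.
\item For every real affine function $A$ on $\gz$,
$$|\nabla A|\,|q(\nu)|\,[\chi]_{\tau,\nu}\leq\frac{Td}2\sum_\mu\big|\Theta(\mu-\nu)A(\mu)q(\mu)\big|\,[\chi]_{\tau,\mu}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{e:F}
F_k=\sum_\mu w_k(\chi,\tau,\mu)=\frac1T\,{\bf 1}_{M\setminus U}\int_0^T\e^{i(E_k+\tau)t}\chi(t)\psi_k(t)\,dt
\end{equation}
vanishes on $U$. We have $g_k(x)=\int_\gz\widetilde\theta(z)\e^{-i\lambda_k\cdot z}F_k(x\e^z)\,dz$, where $\widetilde\theta=q(i\nabla)(\theta\e^{-i\nu\cdot z})$ is supported in $\{|z|<\eps\}$. This gives (1), and shows that $g_k$ is smooth on almost every orbit of $\T$.

For (2), we may assume that $\zeta'=\nabla A$ is a unit vector. The operator $L=A(-i\nabla_z-\lambda_k)$ equals $-i\zeta'\cdot\nabla_z+\beta$ with $\beta$ real. By (1) and (H-GCC), the function $s\mapsto\e^{i\beta s}g_k(x\e^{s\zeta'})$ vanishes somewhere in $(0,Td/2)$. Hence $|g_k(x)|\leq\int_0^{Td/2}|Lg_k(x\e^{s\zeta'})|\,ds$ for almost every $x$, and
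$$|q(\nu)|\,\|w_k(\chi,\tau,\nu)\|\leq\|g_k\|\leq\frac{Td}2\|Lg_k\|\leq\frac{Td}2\sum_\mu\big|\Theta(\mu-\nu)A(\mu)q(\mu)\big|\,\|w_k(\chi,\tau,\mu)\| .$$
Let $k\to\infty$ and use \eqref{e:temp}.
\end{proof}

\subsection{Regime (I): bounded frequencies}
By Lemma~\ref{l:select}, a subsequence of $(\psi_k)$ converges in $\mathcal D'$ to a solution $\psi$ of \eqref{e:S} which vanishes on $(0,T)\times U$. The unit vectors $u_k(\chi_0,0)$ lie in a fixed space $L^2_\lambda$, so by \eqref{e:eq} they are bounded in $H^1(M)$. By Rellich's theorem they do not tend weakly to $0$, and therefore $\psi\neq0$.

An exterior normal to a closed set $S$ is a covector $d\phi(y)\neq0$, where $\phi$ is a real $C^2$ function and $\phi|_S$ has a maximum at $y$. Holmgren's theorem \cite[Theorem~8.6.5]{Hor} says that the exterior normals to the support of a distribution solution of a homogeneous linear equation with analytic coefficients are characteristic. For \eqref{e:S}, this means that they annihilate every $V_j$. Bony's theorem \cite[Th\'eor\`eme~2.1]{Bon} says that a closed set is invariant under the flow of any smooth vector field annihilated by all its exterior normals. So ${\rm supp}\,\psi$ contains a line $\{(t,x\e^{s\omega}):s\in\R\}$ with $\omega\in\gv$, $|\omega|=1$. This contradicts (A).

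\subsection{Regime (II): horizontal propagation}
Let $g_k=\sum_\mu\Theta(\mu)u_k(\chi_0,0,\mu)$ and $h_k=(2E_k)^{-1/2}$. By \eqref{e:temp}, \eqref{e:eq} and Lemma~\ref{l:poinc}(1), we have $1\leq\|g_k\|\leq C$ and
$$\|(-h_k^2\Delta_M-1)g_k\|=O(h_k^2),\qquad\|h_k\nabla_zg_k\|\to0,\qquad\|g_k\|_{L^2(U')}\to0 .$$
In particular, $h_k\|g_k\|_{H^1(M)}$ is bounded.

We use the following standard facts \cite[Appendix~E.3]{DZ}. A subsequence of $(g_k)$ has a semi-classical measure on $T^*M$, which by the last bound projects to the weak limit of $|g_k|^2dx$. If $P$ is a semi-classical differential operator and $\|Pg_k\|\to0$, the measure is supported where the principal symbol of $P$ vanishes. If $P$ is symmetric and $\|Pg_k\|=o(h_k)$, the measure is invariant under the Hamiltonian flow of this symbol.

Write covectors as $(\omega,\lambda)\in\gv\oplus\gz$ in the left-invariant frame. Our measure is non-zero, is supported in $\{x\notin U',\ |\omega|=1,\ \lambda=0\}$, and is invariant under the Hamiltonian flow of $|\omega|^2$. The Poisson brackets $\{\omega_i,\omega_j\}$ are linear in $\lambda$, so on $\{\lambda=0\}$ this flow is $(x,\omega)\mapsto(x\e^{2s\omega},\omega)$. This contradicts (A) for $U'$.

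\subsection{Regime (III): a fixed Landau level}
Let $\Pi$ be the orthogonal projector whose range in each $L^2_\lambda$ is $\ker(H-N|\lambda|)$. We claim that
\begin{equation}\label{e:Pi}
(1-\Pi)\,u_k(f,\xi)\to0\qquad\text{for all }f\in\mathcal D,\ \xi\in\Xi .
\end{equation}
Take $\chi\in C_c^\infty(0,T)$ equal to $1$ near ${\rm supp}f$. By \eqref{e:prod}, it suffices to treat one term $\phi g_k$, with $\phi=\widehat f(\eta)$ and $g_k=u_k(\chi,\xi-\eta)$. Both $g_k$ and $(H-E_k)g_k$ are bounded, so $\sum_j\|V_jg_k\|^2=2(Hg_k,g_k)=O(|\lambda_k|)$. Leibniz's rule gives $\|(H-E_k)(\phi g_k)\|=O(|\lambda_k|^{1/2})$. On $L^2_{\lambda_k+\mu}$, the eigenvalues other than $N|\lambda_k+\mu|$ are at distance at least $|\lambda_k|-O(1)$ from $E_k$. This proves \eqref{e:Pi}.

Now apply $\Pi$ to \eqref{e:eq}. Since $E_k-N|\lambda_k+\mu|\to b-N\zeta\cdot\mu$, we get from \eqref{e:Pi}
$$(b+\tau-N\zeta\cdot\mu)\,u_k(\chi,\xi)-u_k(\chi^\sharp,\xi)\to0 .$$
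Multiply by $\widehat f(-\xi)$ and sum over $\xi$. By \eqref{e:prod}, we obtain a transport equation in weak form:
\begin{equation}\label{e:transport}
u_k(Yf,0)\to0\quad\text{for all }f\in\mathcal D,\qquad\text{where }\ Y=-i(\partial_t+N\zeta\cdot\nabla_z)+b+\V .
\end{equation}

As $N\geq d/2$, every characteristic $t\mapsto(t,x\e^{tN\zeta})$ meets $(0,T)\times U$. By compactness, there is a non-negative $a\in C_c^\infty((0,T)\times U)$ with positive integral along each of them. Define
$$\sigma(t,x\e^{tN\zeta})=\int_0^ta(s,x\e^{sN\zeta})\,ds\Big/\int_0^Ta(s,x\e^{sN\zeta})\,ds .$$
Let $f_0$ and $f_1$ solve $Yf_j=\chi_0$, with $f_0=0$ near $t=0$ and $f_1=0$ near $t=T$. Then $f=(1-\sigma)f_0+\sigma f_1$ belongs to $\mathcal D$, and $Yf-\chi_0$ is supported in ${\rm supp}\,a$. So $w_k(Yf,0)=w_k(\chi_0,0)$. By \eqref{e:temp} and \eqref{e:transport}, $[\chi_0]_0=0$, a contradiction.

\subsection{Regime (IV): high Landau levels}\label{s:IV}

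\subsubsection{The effective symbol}
Set $\ell_k(\xi)=E_k+\tau-|\lambda_k+\mu|\,(N_k-r\zeta\cdot\mu)$. For fixed $\xi=(\tau,\mu)$, expanding $|\lambda_k+\mu|$ to second order gives
$$\ell_k(\xi)=b+\tau-c_k\cdot\mu-Q(\mu)+o(1),$$
where
$$c_k=N_k\frac{\lambda_k}{|\lambda_k|}-r|\lambda_k|\zeta=o(|\lambda_k|),\qquad Q(\mu)=\frac r2\big(|\mu|^2-3(\zeta\cdot\mu)^2\big).$$
In particular $y_k=\ell_k(\xi)/|\lambda_k+\mu|\to0$. By Lemma~\ref{l:landau}, the distance from $E_k+\tau$ to the spectrum of $H$ on $L^2_{\lambda_k+\mu}$ is at least $|\lambda_k+\mu|\,{\rm dist}(y_k-r\zeta\cdot\mu,\Z)$. For large $k$ we have ${\rm dist}(y_k-r\zeta\cdot\mu,\Z)\geq|y_k|$, whether or not $r\zeta\cdot\mu$ is an integer. So \eqref{e:eq} gives, for fixed $\xi$ and large $k$,
\begin{equation}\label{e:symb}
|\ell_k(\xi)|\,\|u_k(\chi,\xi)\|\leq\|u_k(\chi^\sharp,\xi)\|,\qquad\chi\in C_c^\infty(0,T).
\end{equation}

Suppose that, along a subsequence, $|c_k|\to\infty$ and $c_k/|c_k|\to\zeta'$. Dividing \eqref{e:symb} by $|c_k|$ gives $|\zeta'\cdot\mu|\,[\chi_0]_{0,\mu}=0$ for all $\mu$. Lemma~\ref{l:poinc}(2), with $A(\mu)=\zeta'\cdot\mu$, $q=1$ and $(\tau,\nu)=0$, gives the contradiction $[\chi_0]_0=0$.

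We may therefore assume that $c_k\to c$. Then $r>0$, since $r=0$ would give $|c_k|=N_k\to\infty$. The limit $\ell$ of $\ell_k$ satisfies $|\ell(\xi)|\,[\chi]_\xi\leq[\chi^\sharp]_\xi$. We apply Lemma~\ref{l:poinc}(2) to the affine function $A(\mu)=\ell(\tau,\mu)+Q(\mu-\nu)$, for which
$$|\nabla A|=|c+\nabla Q(\nu)|\geq r|\nu|-|c| .$$
We obtain a rapidly decreasing function $\kappa$, independent of $\chi$, $q$, $\tau$ and $\nu$, such that
\begin{equation}\label{e:gain}
|\nu|\,|q(\nu)|\,[\chi]_{\tau,\nu}\leq\sum_\mu\kappa(\mu-\nu)\,|q(\mu)|\,\big([\chi]_{\tau,\mu}+[\chi^\sharp]_{\tau,\mu}\big).
\end{equation}
This is a gain of one derivative along the center, which we now iterate.

\subsubsection{Exponential decay}
Since $\V$ is analytic and $M$ is compact, $\|\pi_\mu\V\|_{L^\infty}\leq C\e^{-2\alpha|\mu|}$ for some $\alpha>0$. Fix $\chi\in C_c^\infty(0,T)$ equal to $1$ on ${\rm supp}\,\chi_0$. For integers $J\geq1$ and $0\leq j\leq J$, set
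$$\rho(\mu)=J+\alpha|\mu|,\qquad|f|_j=\sup_{\xi=(\tau,\mu)}\langle\xi\rangle^{-m}\rho(\mu)^j\,[f]_\xi\in[0,+\infty].$$
The constants below depend neither on $j$ nor on $J$. Since $\rho(\mu+\mu')^j\leq\rho(\mu)^j\e^{\alpha|\mu'|}$, the rule \eqref{e:prod} gives
\begin{equation}\label{e:mult}
|gf|_j\leq C|f|_j\qquad\text{for }g\in\{\chi,\ \chi',\ \chi\V,\ \chi_0\}.
\end{equation}
Let $j<J$ and $\nu\neq0$. The polynomial $q(\mu)=(J+\alpha\,\mu\cdot\nu/|\nu|)^j$ satisfies $|q|\leq\rho^j$, with equality at $\nu$. Apply \eqref{e:gain} to $q$ and to the cut-off $\chi^{j+2}$. As $(\chi^{j+2})^\sharp=(i(j+2)\chi'-\chi\V)\chi^{j+1}$, we get from \eqref{e:mult}
$$|\nu|\,\rho(\nu)^j\,[\chi^{j+2}]_{\tau,\nu}\leq CJ\,\langle(\tau,\nu)\rangle^m\,|\chi^{j+1}|_j .$$
By \eqref{e:mult} alone, the same bound holds for all $\nu$ with $J$ in place of the factor $|\nu|$. Thus
$$|\chi^{j+2}|_{j+1}\leq CJ\,|\chi^{j+1}|_j,\qquad0\leq j<J .$$
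Now $|\chi|_0$ is finite by \eqref{e:temp} and independent of $J$, and $\chi_0=\chi_0\chi^{J+1}$. Hence $|\chi_0|_J\leq C(CJ)^J$, and
$$[\chi_0]_{0,\mu}\leq C\langle\mu\rangle^m\Big(\frac{CJ}{\alpha|\mu|}\Big)^J\qquad\text{for all }J\geq1,\ \mu\neq0 .$$
Choosing $J=\lfloor\alpha|\mu|/(2C)\rfloor$ for large $\mu$ shows that $[\chi_0]_{0,\mu}$ decays exponentially.

\subsubsection{Conclusion}
Let $F_k$ be given by \eqref{e:F} with $\chi=\chi_0$ and $\tau=0$, and let $F_{k,\mu}=w_k(\chi_0,0,\mu)$. Consider the functions on $\T$
$$\phi_k(z)=\e^{-i\lambda_k\cdot z}\int_{U'}F_k(x\e^z)\overline{F_{k,0}(x)}\,dx=\sum_\mu\e^{i\mu\cdot z}\,(F_{k,\mu},F_{k,0})_{L^2(U')} .$$
They vanish for $|z|<\eps$. By \eqref{e:temp}, a subsequence converges in $\mathcal D'(\T)$. The Fourier coefficients of the limit are bounded by $[\chi_0]_{0,\mu}$, so the limit is analytic, hence zero. Taking $\mu=0$, we find $\|F_{k,0}\|_{L^2(U')}\to0$. But $|F_{k,0}|$ is $\T$-invariant, and by (H-GCC) finitely many translates $U'\e^z$ cover $M$. So $\|F_{k,0}\|\to0$, whereas $\|F_{k,0}\|\to1$ by \eqref{e:temp}.

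All four regimes are excluded, which proves the first part of Theorem~\ref{t:main}.

\section{Gaussian beams and the necessity of the geometric condition}

\subsection{An explicit beam}
In the coordinates $x=x_0\e^{v+z}$, with $v\in\gv$ and $z\in\gz$, we have $V_j=\partial_{v_j}+\frac12[v,V_j]\cdot\nabla_z$. Since $J_\lambda v\cdot v=0$ and $|J_\lambda v|=|\lambda||v|$, it follows that
\begin{equation}\label{e:radial}
\Delta_M=\Delta_v+\tfrac14|v|^2\Delta_z\qquad\text{on functions which are radial in }v .
\end{equation}

\begin{proposition}\label{p:beam}
Let $x_0\in M$ and let $\zeta\in\gz$ be a unit vector. If $x_0\e^{td\zeta/2}\notin\overline U$ for all $t\in[0,T]$, then \eqref{e:obs} fails.
\end{proposition}

\begin{proof}
Choose $\eps>0$ so small that, for each $t\in[0,T]$, the set $\{|v|<\eps,\ |z-td\zeta/2|<\eps\}$ embeds in $M\setminus\overline U$. Write $\partial_\zeta=\zeta\cdot\nabla_z$, and let $a(t,z)$ solve
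$$i\partial_ta+\tfrac{id}2\partial_\zeta a+\V(x_0\e^z)a=0,\qquad0\neq a(0,\cdot)\in C_c^\infty(\{|z|<\eps\}).$$
Let $\varphi\in C_c^\infty(\{|v|<\eps\})$ be radial and equal to $1$ near $0$. Set
$$W_k=k^{d/2}\,\e^{ik(\zeta\cdot z-td/2)-k|v|^2/4},\qquad B=\varphi(v)\Big(a+\frac i4|v|^2\partial_\zeta a\Big).$$
For $t\in[0,T]$, the product $W_kB$ defines a smooth function on $M$ which vanishes on $U$. Its norm at $t=0$ has a positive limit as $k\to\infty$. By \eqref{e:radial}, $(i\partial_t+\frac12\Delta_M+\V)(W_kB)=W_kR_k$, where
$$R_k=\Big(i\partial_t+\frac12\Delta_v+\V\Big)B+k\Big(\frac i4|v|^2\partial_\zeta-\frac12v\cdot\nabla_v\Big)B+\frac18|v|^2\Delta_zB .$$
The first term vanishes at $v=0$ by the equation for $a$, because $\Delta_v|v|^2=4d$. In the second, the terms of order $|v|^2$ cancel. Hence $R_k=O(|v|+k|v|^4)$, and $\|W_kR_k\|=O(k^{-1/2})$ uniformly on $[0,T]$. By Duhamel's formula, the solution of \eqref{e:S} with the same initial datum as $W_kB$ is $O(k^{-1/2})$ in $L^2((0,T)\times U)$.
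\end{proof}

\subsection{End of the proof of Theorem~\ref{t:main}}
Suppose that \eqref{e:obs} holds for some $T\leq T_{\rm GCC}(\overline U)$. As observed in~\cite{FL}, it then holds for some $T'<T$, since the integral over $(T',T)$ is at most $(T-T')\|\psi(0)\|^2$. The set $\overline U$ does not satisfy (H-GCC) in time $(T+T')/2$, so some closed segment $\{x_0\e^{td\zeta/2}:0\leq t\leq T'\}$ avoids $\overline U$. This contradicts Proposition~\ref{p:beam} in time $T'$.\qed

\begin{remark}\label{r:gap}
In~\cite{FL}, regimes (II) and (IV) both contribute to the part of the semi-classical measure carried by the one-dimensional representations of $G$. That part is discarded using (A) and \cite[Proposition~2.12(2)]{FL}, which asserts its invariance under $(x,\omega)\mapsto(x\e^{s\omega},\omega)$. This invariance can fail in regime (IV).

Indeed, take $\V=0$. By \eqref{e:radial}, the Laguerre functions $L_n^{(d-1)}(|\lambda||v|^2/2)\,\e^{i\lambda\cdot z-|\lambda||v|^2/4}$ are eigenfunctions of $H$ on $G$, with eigenvalue $E=(n+d/2)|\lambda|$. For $\lambda\in\Lambda^*\setminus\{0\}$, summing their translates over $\Gamma/\e^\Lambda$ gives eigenfunctions on $M$. For fixed $n$ and $|\lambda|\to\infty$, they concentrate on the single orbit $\{v=0\}$ of $\T$ (compare \cite[Section~3]{CHT}). They still do if $n\to\infty$ slowly enough. Then $|\lambda|/E\to0$, so their measure at the scale $(2E)^{-1/2}$ is carried by one-dimensional representations with $|\omega|=1$. It lies above one orbit of $\T$, so it is not invariant. This is why we treat regime (IV) by (H-GCC) rather than by~(A).
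\end{remark}

\end{document}
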